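# Shell structure in the density of a harmonically trapped Fermi gas at large particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much shell structure survives in the density of an ideal, harmonically trapped Fermi gas at large particle number $N$. For axially symmetric traps with almost any aspect ratio $\lambda$, the leading correction to the Thomas-Fermi profile is derived in closed form, at zero and finite temperature. It oscillates along the axis and has relative size $N^{-1/2}$. In isotropic traps and in almost all triaxial traps the deviation is at most $N^{-2/3+\epsilon}$. For irrational $\lambda$ and $T=0$, the $N^{-1/2}$ law holds if and only if $\sum_k 1/(k^2|\sin\pi k\lambda|)$ converges, and we obtain the exact worst-case exponent otherwise. All results are proved in mean square over the interior of the cloud.

## I. Introduction

A cold gas of spin-polarized fermionic atoms is nearly ideal, so its properties directly reflect the discrete spectrum of the trap. Its gross features follow from the Thomas-Fermi approximation [1]. Schneider and Wallis [2] computed the shell effects that this approximation misses, in isotropic and axially symmetric traps. In a cigar-shaped trap they found density oscillations along the axis but hardly any across it. They concluded that observable shell effects require small atom numbers, below about $10^3$.

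Toms [3] later treated the chemical potential and specific heat analytically. For the density, the sharpest results concern isotropic traps. There, exact Laguerre sums are available [4,5], and the relative size of the closed-shell oscillations is $N^{-2/3}$ away from the center and the edge [6,7]. Anisotropic profiles have been computed numerically [8]. Closed-orbit theory [9] gives a general semiclassical picture, but its basic formula assumes isolated orbits and has no error bound. For general smooth potentials, the local Weyl law [10] bounds the relative deviation in the interior by $O(N^{-1/3})$. To our knowledge, neither the true order nor the form of the deviation has been established for the anisotropic traps of Ref. [2].

Here we obtain both. Let $\sigma$ be the root mean square deviation from the Thomas-Fermi profile in the interior, divided by the central density. For almost every aspect ratio, and as the interior region exhausts the cloud, we find

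$$
N\sigma^2\to\frac{3}{128\pi}\sum_{k=1}^\infty\frac{1}{k^2|\sin\pi k\lambda|}\left(\frac{2\pi^2kT}{\sinh 2\pi^2kT}\right)^2 ,
$$

with $T$ in units of the transverse level spacing. Axial symmetry thus produces a parametrically larger deviation than either full symmetry or a generic lack of symmetry.

Section II reduces the density to a one-dimensional sum and settles the isotropic trap. Section III treats irrational, rational and nearly rational aspect ratios, and then triaxial traps. Section IV discusses the observability and the limits of the results.

## II. Properties of the density in a harmonic trap

### A. Definitions and an exact expansion

We set $\hbar$, $k_B$ and the mass equal to one. Let $V=\frac12\sum_i\omega_i^2x_i^2$, $\bar\omega^3=\omega_1\omega_2\omega_3$ and $\varepsilon_{\mathbf n}=\sum_i\omega_i(n_i+\frac12)$. As in Ref. [2], we use the grand canonical density

$$
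\rho(\mathbf x)=\sum_{\mathbf n}f(\mu-\varepsilon_{\mathbf n})\prod_i\sqrt{\omega_i}\,\psi_{n_i}^2(\sqrt{\omega_i}\,x_i),\qquad f(y)=\frac1{e^{-y/T}+1}. \tag{2.1}
$$

Here $\psi_n$ are the Hermite functions, and $\mu$ is fixed by $\int\rho=N$. At $T=0$, $f$ is a step function, and $f_0=f(0)$ is the filling fraction of a level at $\mu$. The Thomas-Fermi profile is

$$
\rho_{\rm TF}=R_0(E-V),\qquad R_0(y)=\frac{y_+^{3/2}}{(2\pi)^{3/2}\,\Gamma(5/2)},\qquad E=\bar\omega(6N)^{1/3}. \tag{2.2}
$$

Throughout, the frequencies are fixed, $N\to\infty$, and $0\le T\le T_0$ for an arbitrary fixed $T_0$. Constants $C$ and error terms are uniform in $N$ and $T$. Comparing the number of levels with the volume of a simplex gives $\mu=E+O(1)$.

Let $\Omega_s=\{V\le sE\}$. We fix $0<s<1$, which excludes the Airy layer at the edge [11], and define

$$
\|g\|^2=\frac1{|\Omega_1|}\int|g|^2d^3x,\qquad \|g\|_s=\|1_{\Omega_s}g\|,\qquad
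\sigma_s=\frac{\|\rho-\rho_{\rm TF}\|_s}{\rho_{\rm TF}(0)}. \tag{2.3}
$$

Note that $\rho_{\rm TF}(0)^2=4\bar\omega^3N/3\pi^4$. The distance from $\xi$ to the nearest integer is written $\langle\xi\rangle$.

We start from a product version of the Laguerre expansion of Brack and van Zyl [4]. Define $a_l$ and $\varphi_l$ by

$$
\sum_la_lv^l=(1-v)^{-1/2},\qquad
\sum_l\varphi_l(x)v^l=\sqrt{\frac2{1+v}}\,\exp\Big(-x^2\frac{1-v}{1+v}\Big). \tag{2.4}
$$

The $a_l$ decrease, with $a_l\sim(\pi l)^{-1/2}$, and $\varphi_l$ is a multiple of $\psi_{2l}(\sqrt2x)$. Mehler's formula and Gaussian integration of Eq. (2.4) give

$$
\psi_n^2=\frac1{\sqrt{2\pi}}\sum_{l\le n}a_{n-l}\varphi_l,\qquad
\int\varphi_l\varphi_{l'}=\sqrt{2\pi}\,a_l\delta_{ll'},\qquad \int\varphi_l=\sqrt{2\pi}\,a_l .
$$

The products $\Phi_{\mathbf l}=\prod_i\varphi_{l_i}(\sqrt{\omega_i}x_i)$ are eigenfunctions of the auxiliary oscillator $\mathcal H=-\frac18\nabla^2+V$, with eigenvalues $\kappa_{\mathbf l}=\sum_i\omega_i(l_i+\frac14)$. Since $\varepsilon_{\mathbf l+\mathbf m}=\kappa_{\mathbf l}+\kappa_{\mathbf m}$, we have exactly

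$$
\rho=\sum_{\mathbf l}R(\mu-\kappa_{\mathbf l})\Phi_{\mathbf l},\qquad
R(y)=\Big(\frac{\bar\omega}{2\pi}\Big)^{3/2}\sum_{\mathbf m}a_{m_1}a_{m_2}a_{m_3}f(y-\kappa_{\mathbf m}). \tag{2.5}
$$

With the weights $w_{\mathbf l}=(2\pi/\bar\omega)^{3/2}a_{l_1}a_{l_2}a_{l_3}$, a sum $g=\sum g_{\mathbf l}\Phi_{\mathbf l}$ satisfies

$$
\int|g|^2=\sum w_{\mathbf l}|g_{\mathbf l}|^2,\qquad \int g=\sum w_{\mathbf l}g_{\mathbf l}. \tag{2.6}
$$

The total weight in a window $y\le\kappa_{\mathbf l}<y+1$ is $O(\sqrt{1+y})$. Indeed, the largest index is of order $y$ and takes $O(1)$ values once the other two are chosen, and summing over those two gives $O(y)$. For piecewise continuous, exponentially decaying $F$, passing to Riemann sums gives

$$
\Big\|\sum F(\kappa_{\mathbf l}/E)\Phi_{\mathbf l}\Big\|^2\to\frac32\int_0^\infty|F(t)|^2\sqrt t\,dt. \tag{2.7}
$$

Put $\eta(y)=(1+y)^{-1/2}$ for $y\ge0$ and $\eta(y)=(1+|y|)^{-4}$ for $y<0$. We write $\mathcal R$ for any remainder whose coefficients are $O(\eta(\mu-\kappa_{\mathbf l}))$. The window bound shows that

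$$
\|\mathcal R\|=O\big(\sqrt{\ln E/E}\big),\qquad \int\mathcal R=O(E). \tag{2.8}
$$

### B. The smooth part of the density

Replacing $R$ by $R_0$ and $\mu$ by $E$ splits the density into a smooth part and a shell part,

$$
\bar\rho=\sum_{\mathbf l}R_0(E-\kappa_{\mathbf l})\Phi_{\mathbf l},\qquad \rho_{\rm sh}=\rho-\bar\rho .
$$

We compare $\bar\rho$ with $\rho_{\rm TF}$ by the standard device of a short-time cutoff. If $A$ is smooth, even and compactly supported, with $A(0)=1$, then for $\alpha=\frac52$ or $4$ and $y\ge1$,

$$
\frac1{2\pi}\int(0+it)^{-\alpha}A(t)e^{ity}dt=\frac{y^{\alpha-1}}{\Gamma(\alpha)}+O(y^{\alpha-3}). \tag{2.9}
$$

This holds because the left side is the convolution of $y_+^{\alpha-1}/\Gamma(\alpha)$ with an even Schwartz function of unit integral. If $A=1$ near zero, the difference from $y_+^{\alpha-1}/\Gamma(\alpha)$ decays faster than any power of $|y|$.

Choose $A=1$ near zero, supported in an interval on which all $\cos^2(\omega_it/2)>s$, and smooth $R_0$ in this way. This changes $\bar\rho$ by $O(E^{-1/2})$ in norm and its integral by $O(E^{1/2})$. By Eq. (2.4), the smoothed density is

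$$
(2\pi)^{-5/2}\int\frac{A(t)\,e^{iW(t)}\,dt}{(0+it)^{5/2}\prod_i\sqrt{\cos(\omega_it/2)}},\qquad
W=Et-\sum_i\omega_ix_i^2\tan\frac{\omega_it}2 .
$$

For $\mathbf x\in\Omega_s$, the map $t\mapsto W/(E-V)$ is an odd diffeomorphism on the support of $A$, with unit slope at zero. It and its inverse have uniformly bounded derivatives. After this substitution, Eq. (2.9) gives $\rho_{\rm TF}+O(E^{-1/2})$.

For the integral of $\bar\rho$, note that on the same interval $\sum w_{\mathbf l}e^{-it\kappa_{\mathbf l}}$ equals $(2\pi)^{3/2}\bar\omega^{-3}(0+it)^{-3/2}$ times a smooth even function with value one at zero. Equation (2.9) then applies with $\alpha=4$. Hence

$$
\|\bar\rho-\rho_{\rm TF}\|_s=O(E^{-1/2}),\qquad \int\bar\rho=\frac{E^3}{6\bar\omega^3}+O(E). \tag{2.10}
$$

Lower bounds require one more estimate. Let $P_{s'}$ project onto $\mathcal H\le s'E$, and take $s'<s''<s$. Let $\chi(V/E)$ be a smooth cutoff that vanishes for $V\le s''E$ and equals one for $V\ge sE$. Put $X=\chi P_{s'}$ and $\mathcal H'=-\frac18\nabla^2+\max(V,s''E)$. Then

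$$
\mathcal H'X=X\mathcal HP_{s'}+[\mathcal H,\chi]P_{s'} .
$$

The last term has operator norm $O(1)$, since $\nabla\chi=O(E^{-1/2})$ and $\nabla P_{s'}=O(E^{1/2})$. As $\mathcal H'\ge s''E$, it follows that $(s''-s')E\|X\|_{\rm op}=O(1)$. Together with Eq. (2.10), this yields

$$
\|P_{s'}\rho_{\rm sh}\|-\frac CE\|\rho_{\rm sh}\|-\frac C{\sqrt E}\ \le\ \|\rho-\rho_{\rm TF}\|_s\ \le\ \|\rho_{\rm sh}\|+\frac C{\sqrt E}. \tag{2.11}
$$

### C. The shell part and the chemical potential

From here through Sec. III D the frequencies are $(1,1,\lambda)$, and $c=\sqrt\lambda\,(2\pi)^{-3/2}$. Let $\Phi_{jl}$ be the sum of the $\Phi_{\mathbf l}$ with $l_1+l_2=j$ and $l_3=l$. Because $\sum_{i\le j}a_ia_{j-i}=1$, it has weight $a_l/c$. Its eigenvalue is $\kappa_{jl}=j+\frac12+\lambda(l+\frac14)$. The same identity gives

$$
R(y)=c\sum_ma_m\sum_{i\ge0}f(x_m-i-\tfrac12),\qquad x_m=y-\lambda(m+\tfrac14).
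$$

The inner sum is a thermally rounded staircase. It equals $[x_m+B(x_m+\frac12)]1_{x_m\ge0}+O(e^{-|x_m|/T_0})$, where

$$
B(x)=\sum_{k\ge1}\frac{\theta_k}{\pi k}\sin2\pi kx,\qquad \theta_k=\frac{2\pi^2kT}{\sinh2\pi^2kT}. \tag{2.12}
$$

At $T=0$, $\theta_k=1$ and $B$ is the sawtooth $\frac12-\{x\}$, with value $f_0-\frac12$ at the integers. At $T>0$, $B$ is an average of shifted sawtooth functions with weight $f'$, which produces the familiar Lifshitz-Kosevich factor $\theta_k$. The exponential errors sum to $O(\eta(y))$.

The function $\sum_ma_m(x-m-\frac14)_+$ is piecewise linear. At its nodes $x=M+\frac54$ it equals

$$
\frac{\Gamma(M+5/2)}{\Gamma(5/2)\,M!}=\frac{x^{3/2}}{\Gamma(5/2)}+O(x^{-1/2}).
$$

The terms linear in $x_m$ therefore contribute $R_0(y)+O(\eta(y))$ to $R$.

For the oscillating terms we put $n=l+m$ and define

$$
b_n=B\big(\mu-\lambda(n+\tfrac12)\big),\qquad M_j=\Big\lfloor\frac{\mu-j-1/2}{\lambda}-\frac12\Big\rfloor ,
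$$

$$
\mathcal Ag=c\sum_{j\ge0}\sum_{l=0}^{M_j}\Big(\sum_{n=l}^{M_j}a_{n-l}\,g_n\Big)\Phi_{jl} \tag{2.13}
$$

for any sequence $g_n$. Their contribution to $\rho$ is $\mathcal Ab$.

For the constant sequence, $\mathcal A1$ has coefficients $R_0'(y)+O(\eta(y))$ at $y=\mu-\kappa_{jl}$, and its norm is of order $\sqrt E$. With $\Delta=E-\mu$, we also have $R_0(y+\Delta)=R_0(y)+\Delta R_0'(y)+O(\eta(y))$. Thus

$$
\rho_{\rm sh}=\mathcal A(b-\Delta)+\mathcal R. \tag{2.14}
$$

In particular $\|\rho_{\rm sh}\|=O(\sqrt E)$, so all error terms in Eq. (2.11) are $O(E^{-1/2})$.

Equation (2.6) gives $\int\mathcal Ag=\sum_j\sum_{n\le M_j}g_n$, while $\int\rho_{\rm sh}=O(E)$ by Eq. (2.10). The chemical potential therefore obeys

$$
\Delta=E-\mu=\frac{\sum_j\sum_{n\le M_j}b_n}{\sum_j\sum_{n\le M_j}1}+O(1/E). \tag{2.15}
$$

### D. The isotropic trap

If $\lambda$ is an integer, $b_n$ does not depend on $n$. Equation (2.15) then gives $b-\Delta=O(1/E)$: the step in the chemical potential compensates the shell term. Equations (2.8), (2.11) and (2.14) yield the following bound.

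**Result 1.** *For integer $\lambda$, including the isotropic trap, and for every filling of the Fermi shell,*

$$
\sigma_s=O\big(N^{-2/3}\sqrt{\ln N}\big). \tag{2.16}
$$

The exponent is the one found by Mueller [7] for closed isotropic shells at $T=0$.

## III. The anisotropic case

### A. Bounds on the shell part

For noninteger $\lambda$, a shift of $\mu$ removes only the mean of $b_n$. We control the rest through its partial sums.

Let $g_n$ vanish outside $0\le n\le M$, and put $p_l=\sum_{m=0}^Ma_mg_{l+m}$. Partial summation gives

$$
\Big|\sum_{m=0}^Ma_me^{2\pi im\xi}\Big|^2\le C\min\Big(M+1,\frac1{\langle\xi\rangle}\Big)\le C'\sum_{h=1}^{M+1}\frac1{h^2}\Big|\sum_{m=0}^{h-1}e^{2\pi im\xi}\Big|^2 .
$$

The second inequality holds because each term with $h\le1/(2\langle\xi\rangle)$ is at least $4/\pi^2$. By Parseval's identity,

$$
\sum_{l\ge0}|p_l|^2\le C\sum_{h=1}^{M+1}\frac1{h^2}\sum_{n\in\mathbb Z}|g_n+\dots+g_{n+h-1}|^2. \tag{3.1}
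$$

Let $S_h$ be the supremum of $|\sum_{n\in I}B(x-\lambda n)|$ at $T=0$, over all $x$, all $f_0$, and all intervals $I$ of at most $h$ integers. It also bounds these sums for any average of shifts of $B$, and hence at every temperature. Put

$$
D_M=\sum_{h\le M+1}(S_h/h)^2 .
$$

Since $S_h$ is nondecreasing and subadditive,

$$
S_H^2/H\le8\sum_{H/2\le h\le H}(S_h/h)^2. \tag{3.2}
$$

Suppose that the sums of $g$ over such intervals are bounded by $2S_h$. For $l<L\le M+1$, split $p_l$ at $n=l+m=2L$.

- By Eq. (3.1), the part with $n<2L$ contributes at most $CLD_M$ to $\sum_{l<L}|p_l|^2$.
- The rest consists of blocks $H\le n<2H$ with $H=2L,4L,\ldots\le M$. By partial summation each block is at most $CS_H/\sqrt H$. By the Cauchy-Schwarz inequality and Eq. (3.2), the square of their sum is at most $CD_M\ln[2(M+1)/L]$.

Inserting the weight $a_l$ and summing over dyadic ranges of $l$, we find

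$$
\sum_{l<L}a_l|p_l|^2\le C\sqrt L\,D_M\ln\frac{2(M+1)}L. \tag{3.3}
$$

Now $\|\mathcal Ag\|^2=c|\Omega_1|^{-1}\sum_j\sum_la_l|p_l|^2$, with $M=M_j$ in the $j$th term. Hence $\|\mathcal Ab\|^2\le CD_{M_0}$. Equation (2.15) gives $|\Delta|\le C(S_{M_0+1}+1)/E$. Using Eq. (3.2) again, we obtain

$$
\|\rho_{\rm sh}\|^2\le CD_{M_0},\qquad\text{and}\qquad \Delta=o(E^{-1/2})\ \text{ if }D_\infty<\infty. \tag{3.4}
$$

Let $\lambda$ be irrational, with continued-fraction denominators $q_i$. We use the Denjoy-Koksma inequality [12]: a 1-periodic function of zero mean, summed over $q_i$ consecutive points $x-n\lambda$, is bounded in modulus by its total variation. Decomposing an interval greedily into pieces of lengths $q_i$ gives

$$
S_h\le2\sum_{q_i\le h}\frac{\min(h,q_{i+1})}{q_i}. \tag{3.5}
$$

Thus $S_h/h\le2\sum_it_iy_i(h)$, with $t_i=\sqrt{q_{i+1}}/q_i$ and $y_i(h)=q_{i+1}^{-1/2}\min(1,q_{i+1}/h)$. For $i\le i'$ and $Q=q_{i'+1}/q_{i+1}$,

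$$
\sum_hy_i(h)y_{i'}(h)\le Q^{-1/2}(2+\ln Q).
$$

This decays geometrically in $i'-i$, because $q_{i+2}\ge2q_i$. Therefore $D_\infty\le C\sum_it_i^2$. Since $|\sin\pi q_i\lambda|\le\pi/q_{i+1}$, we conclude that

$$
D_\infty\le C\,\Sigma(\lambda),\qquad \Sigma(\lambda)=\sum_{k\ge1}\frac1{k^2|\sin\pi k\lambda|}. \tag{3.6}
$$

### B. Density distributions

Assume that $\lambda$ is irrational and $\Sigma(\lambda)<\infty$. We first show that finitely many harmonics of $B$ suffice.

Let $B^K$ be the Fejér mean of $B$, obtained by multiplying the terms of Eq. (2.12) by $(1-k/K)_+$. Let $b^K$ be the corresponding sequence. Since $B^K$ is an average of shifts of $B$, the interval sums of $g=b-b^K$ are bounded by $2S_h$.

The function $(B-B^K)^2$ has uniformly bounded variation and mean $O(1/K)$. By the Denjoy-Koksma inequality, the average of $|g_n|^2$ over $n\le M$ is at most $C/K+o(1)$, uniformly in $\mu$ and $T$. Dominated convergence in Eq. (3.1) gives

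$$
\limsup_{M\to\infty}\frac1M\sum_l|p_l|^2\le\epsilon_K:=C\sum_h\min\Big(\frac1K,\frac{S_h^2}{h^2}\Big),
$$

and $\epsilon_K\to0$ by Eq. (3.6). We use this bound for $l\ge\delta M$ and Eq. (3.3) for $l<\delta M$. Summation over $j$ gives

$$
\limsup_{N\to\infty}\|\mathcal Ag\|^2\le C\sqrt\delta\ln(2/\delta)+C\epsilon_K/\sqrt\delta .
$$

As $\delta>0$ is arbitrary, Eqs. (2.14) and (3.4) imply

$$
\lim_{K\to\infty}\limsup_{N\to\infty}\|\rho_{\rm sh}-\mathcal Ab^K\|=0. \tag{3.7}
$$

Next consider one harmonic, $e_k(n)=e^{-2\pi ik\lambda n}$, with $k$ fixed and $k\lambda\notin\mathbb Z$. The series $\sum_ma_me_k(m)$ converges, and its tail beyond $m$ is $O(a_m)$. Hence

$$
\mathcal Ae_k=\frac{c\,Y_k}{\sqrt{1-e^{-2\pi ik\lambda}}}+\mathcal R,\qquad Y_k=\sum_{\kappa_{jl}\le E}e_k(l)\,\Phi_{jl}. \tag{3.8}
$$

Square roots here are principal values. For $0<s'\le1$, Eq. (2.7) and partial summation in $l$ give the inner products

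$$
(Y_k,P_{s'}Y_k)\to s'^{3/2},\qquad (Y_k,P_{s'}Y_{k'})\to0\quad\text{if }(k-k')\lambda\notin\mathbb Z. \tag{3.9}
$$

Equations (3.8) and (3.9) do not use the assumption on $\Sigma(\lambda)$ and also hold for rational $\lambda$.

To find $Y_k$ in position space, let $r^2=x_1^2+x_2^2$ and $z=x_3$, and define

$$
V_k=\frac{r^2}2+\frac{\lambda^2z^2}{2\cos^2\pi k\lambda}.
$$

We claim that, up to an error tending to zero in norm,

$$
\sum_{j,l}F(\kappa_{jl}/E)\,e_k(l)\,\Phi_{jl}\simeq\sqrt{\frac2{1+e^{-2\pi ik\lambda}}}\;e^{-i\lambda z^2\tan\pi k\lambda}\,F(V_k/E). \tag{3.10}
$$

For $F(t)=e^{-\alpha t}$ with $\alpha>0$, the left side is an explicit Gaussian by Eq. (2.4). The claim then follows from

$$
\tanh\Big(\frac{\alpha\lambda}{2E}+i\pi k\lambda\Big)=i\tan\pi k\lambda+\frac{\alpha\lambda}{2E\cos^2\pi k\lambda}+O(E^{-2}).
$$

For general $F$, both sides of Eq. (3.10) have the limiting norm given by Eq. (2.7). Linear combinations of exponentials are dense in $L^2(\sqrt t\,dt)$. The claim therefore extends to $F=1_{[0,1]}$, for which the left side is $Y_k$.

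We combine Eqs. (2.12), (3.8) and (3.10), and use $\mu-E\to0$. The $k$th harmonic contributes

$$
\boxed{\;\delta\rho_k=\frac{\sqrt\lambda}{2\pi^{5/2}}\,\frac{\theta_k}{k}\;
\mathrm{Im}\,\frac{\exp\{i[2\pi k(E-\lambda/2)-\lambda z^2\tan\pi k\lambda]\}}{\sqrt{1-e^{-4\pi ik\lambda}}}\;1_{V_k\le E}\;} \tag{3.11}
$$

The numbers $\pm\tan\pi k\lambda$ are distinct and nonzero. By the Riemann-Lebesgue lemma, the $\delta\rho_k$ become orthogonal on $\Omega_s$, and

$$
\|\delta\rho_k\|_s^2\to\frac{\lambda}{32\pi^5}\,\frac{\gamma_k(s)\,\theta_k^2}{k^2|\sin\pi k\lambda|}.
$$

Here $\gamma_k(s)$ is the fraction of the ellipsoid $V_k\le E$ that lies in $\Omega_s$. It is independent of $N$ and satisfies $s^{3/2}\le\gamma_k(s)\le1$. Since $\Sigma(\lambda)<\infty$, dominated convergence allows us to drop the Fejér factors in Eq. (3.7). With Eq. (2.10), we arrive at the main result.

**Result 2.** *Let $\lambda$ be irrational with $\Sigma(\lambda)<\infty$. Uniformly for $0\le T\le T_0$,*

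$$
\lim_{K\to\infty}\limsup_{N\to\infty}\Big\|\rho-\rho_{\rm TF}-\sum_{k=1}^K\delta\rho_k\Big\|_s=0, \tag{3.12}
$$

$$
\lim_{N\to\infty}N\sigma_s^2=\frac3{128\pi}\sum_{k\ge1}\frac{\gamma_k(s)\,\theta_k^2}{k^2|\sin\pi k\lambda|}. \tag{3.13}
$$

Section III D shows that the hypothesis holds for almost all $\lambda$ and for all algebraic irrationals.

The phases in Eq. (3.11) depend on $z$ but not on $r$, in line with the numerical profiles of Ref. [2]. In the language of Ref. [9], the $k$th term belongs to orbits that return to their starting point after $k$ transverse periods. They need energy at least $V_k$, which explains the cutoff. The direction of their transverse momentum is free, so they form continuous families.

### C. Rational aspect ratios

Let $\lambda=p/q$ in lowest terms, with $q\ge2$. Then $b_n$ has period $q$, so $b=\sum_{k=0}^{q-1}\hat b_ke_k$. Equation (2.15) gives $\Delta=\hat b_0+O(1/E)$. By Eqs. (2.14), (3.8) and (3.9),

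$$
\|P_{s'}\rho_{\rm sh}\|^2=s'^{3/2}\frac{\lambda\,\Sigma_q}{32\pi^5}+o(1),\qquad
\Sigma_q=2\pi^2\sum_{k=1}^{q-1}\frac{|\hat b_k|^2}{|\sin\pi k\lambda|}.
$$

The right side with $s'=1$ also gives $\|\rho_{\rm sh}\|^2$.

At $T=0$ we place $\mu$ on the highest occupied level. The arguments of $B$ are then multiples of $1/q$. The discrete Fourier transform of the sawtooth gives $|\hat b_k|=|2f_0-1-i\cot(\pi k/q)|/2q$. Equation (2.11) now yields the rational counterpart of Eq. (3.13).

**Result 3.** *For $\lambda=p/q$ with $q\ge2$,*

$$
s^{3/2}\,\frac{3\Sigma_q}{128\pi}-o(1)\le N\sigma_s^2\le\frac{3\Sigma_q}{128\pi}+o(1). \tag{3.14}
$$

*At $T=0$, with filling fraction $f_0$ of the highest occupied level,*

$$
\Sigma_q=\frac{\pi^2}{2q^2}\sum_{k=1}^{q-1}\frac{(2f_0-1)^2+\cot^2(\pi k/q)}{|\sin\pi k\lambda|}. \tag{3.15}
$$

The coefficient (3.15) is largest for closed shells and smallest at half filling. It vanishes only for $q=2$ at half filling.

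### D. Nearly rational aspect ratios

We now show that the condition $\Sigma(\lambda)<\infty$ cannot be weakened. Let $T=0$ and let $\lambda$ be irrational. Its irrationality exponent $\nu\in[2,\infty]$ is the supremum of those $\nu'$ for which $\langle k\lambda\rangle\le k^{1-\nu'}$ has infinitely many solutions.

For $\nu'>\nu$ we have $q_{i+1}\le Cq_i^{\nu'-1}$. Equation (3.5) then gives $S_h\le Ch^{1-1/(\nu'-1)}\ln2h$, and Eq. (3.4) gives

$$
\|\rho_{\rm sh}\|^2\le C\sum_{h\le CE}h^{-2/(\nu'-1)}\ln^22h. \tag{3.16}
$$

For $\nu=\infty$ we use $\|\rho_{\rm sh}\|^2=O(E)$ instead.

For a lower bound, let $\mu$ run through $[\mu_0,\mu_0+1]$, with $N$ the number of states below $\mu$. Freezing the cutoffs $M_j$ at $\mu_0$ changes Eq. (2.14) only by a term $\mathcal R$. Freezing the normalization of the norm changes it by a factor $1+o(1)$. Let $P$ project onto $\mathcal H\le s'\mu_0$, with $0<s'<s$.

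As a function of $\mu$, the sequence $b$ has $k$th Fourier coefficient $e_k/2\pi k$, up to a phase. The Fourier coefficients of $\Delta$ do not depend on $n$. Bessel's inequality therefore gives

$$
\int_{\mu_0}^{\mu_0+1}\|P\mathcal A(b-\Delta)\|^2d\mu\ge\sum_{k\ge1}\frac{d_k^2}{4\pi^2k^2},\qquad
d_k=\min_{\beta\in\mathbb C}\|P\mathcal A(e_k-\beta)\|. \tag{3.17}
$$

First keep $k$ fixed. The coefficients of $\mathcal A1$ decrease with $l$, so partial summation gives $(PY_k,\mathcal A1)=O(1)$. On the other hand, $\|P\mathcal A1\|$ is of order $\sqrt E$. Subtracting a constant thus has no effect in the limit, and

$$
d_k^2\to\frac{c^2s'^{3/2}}{2|\sin\pi k\lambda|}.
$$

By Eq. (2.11) and Fatou's lemma, $\limsup N\sigma_s^2$ is always positive, and it is infinite if $\Sigma(\lambda)=\infty$.

Next suppose that $3<\nu'<\nu$. Take arbitrarily large $k$ with $\langle k\lambda\rangle\le k^{1-\nu'}$, and choose $\mu_0=1/\langle k\lambda\rangle$. Then $e_k(n)=e^{\pm2\pi in/\mu_0}$. Put $J=j/\mu_0$, $\xi=l/\mu_0$ and $\ell=(1-J)/\lambda-\xi$. On the triangle $J+\lambda\xi\le s'$, the coefficients of $\mathcal Ae_k$ and $\mathcal A1$, divided by $c\sqrt{\mu_0}$, converge uniformly to

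$$
e^{\pm2\pi i\xi}\int_0^\ell\frac{e^{\pm2\pi it}}{\sqrt{\pi t}}\,dt\qquad\text{and}\qquad\int_0^\ell\frac{dt}{\sqrt{\pi t}} .
$$

The normalized weights converge to a multiple of $\xi^{-1/2}dJ\,d\xi$. The two limit functions are linearly independent, since only the first varies with $\xi$ at fixed $\ell$. Hence $d_k^2\ge\mu_0/C$. By Eqs. (3.17) and (2.11), some $N$ of order $\mu_0^3$ satisfies

$$
\|\rho-\rho_{\rm TF}\|_s\ge\frac{\sqrt{\mu_0}}{Ck}\ge\frac1C\,\mu_0^{1/2-1/(\nu'-1)} .
$$

As $\nu'\to\nu$, this exponent matches the upper bound (3.16).

**Result 4.** *Let $T=0$ and let $\lambda$ be irrational, with exponent $\nu$. Then $N\sigma_s^2$ is bounded if and only if $\Sigma(\lambda)<\infty$. Moreover,*

$$
\limsup_{N\to\infty}\frac{\ln\sigma_s}{\ln N}=-\min\Big\{\frac12,\ \frac{\nu}{3(\nu-1)}\Big\}, \tag{3.18}
$$

*where the right side is $-\frac13$ for $\nu=\infty$.*

For $\nu<3$ the bound (3.16) stays finite, so $\Sigma(\lambda)<\infty$. Almost every number has $\nu=2$, and so does every algebraic irrational by Roth's theorem [13]. At the other extreme, Liouville numbers attain the exponent of the general bound of Ref. [10].

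### E. Triaxial traps

Finally, suppose that all ratios $\omega_i/\omega_j$ with $i\ne j$ are irrational with exponent 2. This holds for almost all traps.

At $T=0$, the Laplace transforms of $R$ and $R_0$ are $Z/\zeta$ and $Z_0/\zeta$, where

$$
Z(\zeta)=\Big(\frac{\bar\omega}{2\pi}\Big)^{3/2}\prod_i\Big(2\sinh\frac{\omega_i\zeta}2\Big)^{-1/2},\qquad Z_0(\zeta)=(2\pi\zeta)^{-3/2},
$$

continued analytically from $\zeta>0$. Fix a large $y$, and convolve $R-R_0$ with a fixed smooth probability density rescaled to the support $[-1/y,1/y]$. This multiplies the transform by a factor $G(\zeta/y)$. On the line $\zeta=1/y+it$, both $G$ and $G'$ are $O((1+|t|/y)^{-2})$.

Since $R$ is monotone and $R_0'=O(\sqrt y)$, it suffices to bound the smoothed difference at $y\pm1/y$, at a cost $O(y^{-1/2})$. Laplace inversion and one integration by parts give

$$
|R(y)-R_0(y)|\le\frac C{\sqrt y}+\frac Cy\int\Big|\frac d{d\zeta}\frac{(Z-Z_0)\,G(\zeta/y)}{\zeta}\Big|\,dt .
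$$

For $|t|\le\pi/\max_i\omega_i$ the integrand is $O(|\zeta|^{-3/2})$, and its integral is $O(\sqrt y)$. For larger $|t|$, put $u_i=1/y+\langle\omega_it/2\pi\rangle$. The integrand is then at most

$$
\frac{C}{|t|\,(1+|t|/y)^2}\sum_{i\ne j}u_j^{-3/2}u_i^{-1}.
$$

Fix $i\ne j$, let $\alpha=\omega_i/\omega_j$, and consider the period $|\omega_jt/2\pi-k|\le\frac12$. What remains of the period $k=0$ contributes $O(\ln y)$. For $k\neq0$ we have $\langle k\alpha\rangle\le u_i+\alpha u_j$, and so

$$
u_j^{-3/2}u_i^{-1}\le\frac C{\langle k\alpha\rangle}\big(u_i^{-3/2}+u_j^{-3/2}\big).
$$

The integral of this expression over the period is $O(\sqrt y/\langle k\alpha\rangle)$.

For $H\le k<2H$, the points $k\alpha$ modulo one are separated from each other and from zero by at least $H^{-1-\epsilon}/C$. Their contribution to $\sum_k1/(k\langle k\alpha\rangle)$ is thus $O(H^\epsilon\ln2H)$. Summing over dyadic $H$ with the damping factor gives, for every $\epsilon>0$,

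$$
R(y)-R_0(y)=O\big((1+|y|)^\epsilon\eta(y)\big).
$$

Averaging over shifts with the even, exponentially decaying weight $f'$ extends this to $T\le T_0$, with exponential decay for negative $y$.

Consequently $\rho=\sum R_0(\mu-\kappa_{\mathbf l})\Phi_{\mathbf l}+E^\epsilon\mathcal R$. We integrate, using Eq. (2.8) and Eq. (2.10) with $\mu$ in place of $E$, and obtain $\mu-E=O(E^{-1+\epsilon})$. Replacing $\mu$ by $E$ then changes only coefficients with $\kappa_{\mathbf l}\le E+O(1)$, each by $O(E^{-1/2+\epsilon})$. Equation (2.11) completes the estimate.

**Result 5.** *If all ratios of two different trap frequencies are irrational with exponent 2, then for every $\epsilon>0$,*

$$
\sigma_s=O(N^{-2/3+\epsilon}). \tag{3.19}
$$

## IV. Conclusion

Longitudinal oscillations of the kind found by Schneider and Wallis are not confined to small clouds. In almost every axially symmetric trap, their absolute root mean square amplitude tends to a nonzero constant, and they are the leading correction to the Thomas-Fermi density. They exceed the deviation in isotropic and generic triaxial traps by a factor of at least $N^{1/6-\epsilon}$.

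Their relative size still decreases as $N^{-1/2}$, but two features favor observation. Their phase is constant along any line of sight perpendicular to the axis. Their thermal damping involves only the transverse frequency, so in a cigar-shaped trap the temperature need not resolve the axial level spacing. The first harmonic keeps more than half of its amplitude up to $k_BT=0.1\,\hbar\omega_\perp$.

The proofs apply to an ideal gas in the grand canonical ensemble at given mean particle number. They give convergence in mean square for fixed frequencies. They give neither pointwise bounds nor bounds uniform in $\lambda$, and we do not claim that the exponent in Eq. (3.19) is optimal. The crossover caused by a weak breaking of axial symmetry and the effect of interactions remain open.
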